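\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Stability of fluxon waves in annular junctions]
{Instability, global stability and multiplicity of rotating fluxon waves in annular Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katriel proved that an annular Josephson junction carries a rotating
fluxon wave for all parameter values, and asked whether it always
carries a stable one. We show that it does not: for every
circumference there is an open set of parameters for which the wave is
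unique and unstable. On the other hand, above an explicit damping
threshold, independent of the circumference and the bias, the wave is
unique and attracts every solution. For weak damping we obtain three
waves, for every circumference and every surface loss.
\end{abstract}

\maketitle

\section{Introduction}

An annular Josephson junction of circumference $L$ containing one flux
quantum is described by \cite{mclaughlin}
\begin{equation}\label{jo}
\phi_{tt}+\alpha\phi_t+\sin\phi=\phi_{xx}+\beta\phi_{xxt}+\gamma,
\qquad \phi(x+L,t)=\phi(x,t)+2\pi .
\end{equation}
The damping $\alpha$, the surface loss $\beta$ and the bias $\gamma$
are positive. We put $k=2\pi/L$. The state of the junction is
$U=(\phi-kx,\phi_t)$, an element of the space $\X=H^1\times L^2$ of
pairs of $L$-periodic functions.

\begin{defn}
A {\it rotating fluxon wave} of frequency $\omega$ is a solution of
(\ref{jo}) of the form $\phi=\theta(kx+\omega t)$ with
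$\theta(z+2\pi)=\theta(z)+2\pi$. Translates are counted as the same
wave. Let $\Phi(t)\in\X$ be its state at time $t$, and
$\Gamma=\Phi(\Real)$. The wave is {\it stable} if, for each $\delta>0$,
all solutions starting close enough to $\Gamma$ stay within $\delta$
of $\Gamma$ for $t\geq0$. Otherwise it is {\it unstable}.
\end{defn}

For fixed $L,\alpha,\beta$, the {\it bias-frequency characteristic}
$\chi\subset(0,\infty)^2$ consists of the pairs $(\omega,\gamma)$ for
which a wave exists. Our starting point is the following result.

\begin{theorem}[Katriel \cite{katriel}]\label{kat}
For all $L,\alpha,\beta>0$, the set $\chi$ has a connected subset
$\chi_0$ whose projections on both axes are $(0,\infty)$. In
particular a rotating fluxon wave exists for every $\gamma>0$.
\end{theorem}

Katriel asked whether, for all parameter values, at least one of the
waves is asymptotically stable. Our main theorem answers this in the
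negative, for every circumference.

\begin{theorem}\label{main}
For each $k_0>0$ there is $\alpha_0>0$ with the following property.
Let $0<k\leq k_0$ and $0<\alpha<\alpha_0$, and assume that
\begin{equation}\label{h1}
\tfrac18\alpha^4\leq\gamma^2-1-\alpha^2k^2\leq\tfrac14\alpha^4,
\qquad 0<\beta\leq\tfrac14\alpha^7,
\end{equation}
\begin{equation}\label{h2}
|\gamma/\alpha-(2n+1)k|\leq\tfrac14\alpha^3\quad\mbox{for some integer }n.
\end{equation}
Then (\ref{jo}) has {\bf exactly one} rotating fluxon wave, and this
wave is {\bf unstable}.
\end{theorem}

For any given $k$ the hypotheses hold on a nonempty open set of
$(\alpha,\beta,\gamma)$. Indeed, take $n$ large, let $\alpha$ be the
smaller positive root of $4n(n+1)k^2\alpha^2=1+\frac3{16}\alpha^4$, and
put $\gamma=(2n+1)k\alpha$, $\beta=\alpha^7/8$. All the inequalities
in (\ref{h1}), (\ref{h2}) are then strict. Note also that (\ref{h2}) is
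automatic when $L\geq8\pi\alpha^{-3}$.

The instability is a parametric resonance. This mechanism is well
known for fast whirling states of junctions and junction arrays
\cite{pagano,watanabe}. The difficulty is to destabilize {\it all} the
waves at once, since a slow wave may coexist with the fast one. We
exclude slow waves with the next estimate, which sharpens the bound
$\gamma-1\leq\alpha\omega\leq\gamma$ of \cite{katriel}.

\begin{prop}\label{peri}
If $\gamma>1$, every rotating fluxon wave has $\theta'>0$ and
$$\sqrt{\gamma^2-1}<\alpha\omega<\gamma.$$
\end{prop}

Thus there are no waves with $\omega\leq k$ when
$\gamma^2\geq1+\alpha^2k^2$. However, the leading-order resonance
calculation gives instability exactly when $\gamma^2<1+\alpha^2k^2$, so
at that order the two ranges do not overlap. We shall find that the
resonance persists up to $\gamma^2\approx1+\alpha^2k^2+\frac34\alpha^4$,
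and Theorem \ref{main} uses this narrow overlap.

For strong damping, by contrast, existence can be upgraded to
uniqueness and global stability.

\begin{theorem}\label{glob}
Assume that
\begin{equation}\label{over}
\alpha>2\quad\mbox{if }\beta\leq1,\qquad
\alpha>\beta+\beta^{-1}\quad\mbox{if }\beta>1.
\end{equation}
Then for all $L>0$ and $\gamma>0$ there is exactly one rotating fluxon
wave. It is stable and has $\theta'>0$. For {\bf every} solution $U(t)$
of (\ref{jo}) in $\X$ there is $\tau$ such that
$U(t)-\Phi(t+\tau)\to0$ exponentially as $t\to\infty$. The set $\chi$
is the graph of an increasing homeomorphism of $(0,\infty)$.
\end{theorem}

In \cite{katriel} uniqueness was obtained for large $\gamma$, and three
waves were found for small $\alpha$ under the conditions $k>1$,
$\beta k\geq\sqrt2$. It was left open whether some parameters give
uniqueness for all $\gamma$, and whether multiplicity occurs without
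these conditions. Theorem \ref{glob} settles the first point, and our
last theorem settles the second.

\begin{theorem}\label{multi}
For any $L,\alpha,\beta>0$ there are at least three rotating fluxon
waves, with distinct frequencies, whenever
$$\frac2k\sqrt{\frac\alpha\beta}\;\leq\;\gamma\;<\;
\gamma_0:=\frac{\min\{1,\beta k^3\}}{2(2+k^2)^2}.$$
\end{theorem}

For $\beta k^3\geq1$ this range is nonempty as soon as
$\alpha<\beta k^2/(16(2+k^2)^4)$. So the linear growth in $\beta$ of
the threshold (\ref{over}) cannot be improved, even for one fixed $L$.

Earlier analytical work with $\beta>0$ largely concerns kinks on the
whole line. Their parameter dependence is studied in \cite{maksimov},
and their linear stability, with $\beta$ as a singular perturbation, in
\cite{derks}. Order-preserving methods of the kind used for Theorem
\ref{glob} are known for overdamped wave equations without the
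$\beta$-term and for pendulum chains \cite{baesens,gallay,qian}. The
idea of proving positivity of a fundamental solution with Bernstein
functions comes from viscoelasticity \cite{pruss}.

Katriel also asked whether $\chi$ is always connected. Theorem
\ref{glob} shows that it is under (\ref{over}), but we do not settle
the general case.

\section{Bounds on the bias and the frequency}\label{bounds}

In this section we prove Proposition \ref{peri}. For $2\pi$-periodic
$f$ we write $\av f$ for the mean, $\|f\|=\av{|f|^2}^{1/2}$, and
$\hat f_l$ for the Fourier coefficients. Set
$$m=\omega^2-k^2,\qquad a=\alpha\omega,\qquad b=\beta k^2\omega.$$
The profile of a wave is smooth and satisfies
\begin{equation}\label{nu}
m\theta''+a\theta'-b\theta'''+\sin\theta=\gamma.
\end{equation}
As in \cite{katriel}, we translate the wave so that $\theta=z+u$ with
$\av u=0$. Averaging (\ref{nu}), and its product with $\theta'$, gives
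\begin{equation}\label{int}
\gamma=a+\av{\sin(z+u)},
\end{equation}
\begin{equation}\label{en}
\gamma=a\|\theta'\|^2+b\|\theta''\|^2=a+a\|u'\|^2+b\|u''\|^2.
\end{equation}
Hence $\omega>0$. Since $u=0$ is not a solution, $a<\gamma$. The
remaining Fourier components of (\ref{nu}) read
\begin{equation}\label{four}
\hat u_l=-\hat f_l/t_l\quad(l\neq0),\qquad f=\sin(z+u),\qquad
t_l=-ml^2+i(al+bl^3).
\end{equation}

\begin{lemma}\label{ident}
Let $\gamma>1$, and put $s=\sqrt{\gamma^2-1}$, $p=\theta'$,
$F=\gamma-\sin\theta$. Then $p>0$ and
\begin{equation}\label{def}
a-s=\Big\langle\frac{(F-sp)^2}{Fp}\Big\rangle+b\,\|p'/p\|^2.
\end{equation}
\end{lemma}

\noindent{\sc proof:} Equation (\ref{nu}) says that
\begin{equation}\label{peq}
mp'+ap-bp''=F.
\end{equation}
At a minimum of $p$ this gives $ap\geq F>0$. Dividing (\ref{peq}) by
$p$ and averaging, we get $a=\av{F/p}+b\|p'/p\|^2$. Moreover
$$\av{p/F}=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\gamma-\sin\theta}=\frac1s.$$
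The first term on the right of (\ref{def}) is therefore
$\av{F/p}-2s+s=\av{F/p}-s$. $\square$

\vspace{0.3cm}
Since $p$ is not constant, (\ref{def}) gives $a>s$. This proves
Proposition \ref{peri}.

\section{The period map}\label{period}

Here we reduce stability to a spectral question. Consider the linear
equation
$$w_{tt}+dw_t+\mu w=\rho w_{xx}+\beta w_{xxt},\qquad d,\rho>0,\quad\mu\geq0,$$
with $L$-periodic $w$. The quantity
\begin{equation}\label{lyap}
\tfrac12\int_0^L(w_t^2+\rho w_x^2+\mu w^2)\,dx
+\delta\int_0^L\big(ww_t+\tfrac d2w^2+\tfrac\beta2w_x^2\big)\,dx
\end{equation}
has time derivative
$-\int_0^L((d-\delta)w_t^2+\beta w_{xt}^2+\delta\rho w_x^2+\delta\mu w^2)\,dx$.
Taking $\delta>0$ small, we see that solutions decay exponentially in
$\X$ if $\mu>0$. If $\mu=0$, the same holds for solutions of zero mean.

Let $e^{tA}$ be the strongly continuous semigroup on $\X$ corresponding
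to $d=\alpha$, $\mu=\rho=1$. With $U=(\psi,\psi_t)$, equation
(\ref{jo}) becomes
$$\dot U=AU+\big(0,\ \psi-\sin(kx+\psi)+\gamma\big).$$
The nonlinearity is smooth and globally Lipschitz on $\X$. So mild
solutions exist for all $t\geq0$ and depend smoothly on their data.

Fix a wave, and let $T=2\pi/\omega$ and $E=(1,0)\in\X$. Then
$\Phi(t+T)=\Phi(t)+2\pi E$, so every point of the closed set $\Gamma$
is fixed by the map
$$\Pi:\;U(0)\mapsto U(T)-2\pi E.$$
The derivative $M=D\Pi(\Phi(0))$ is the time-$T$ map of
\begin{equation}\label{lin}
w_{tt}+\alpha w_t+\cos\theta(kx+\omega t)\,w=w_{xx}+\beta w_{xxt},
\end{equation}
and it fixes $\dot\Phi(0)$. By Duhamel's formula and the compactness of
$H^1\subset L^2$, the operator $M-e^{TA}$ is compact. Hence, for some
$r<1$, the spectrum of $M$ in $|z|\geq r$ consists of finitely many
eigenvalues of finite multiplicity.

\begin{lemma}\label{prin}
(i) If $M$ has an eigenvalue of modulus greater than $1$, the wave is
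unstable.

\noindent (ii) If $1$ is algebraically simple and is the only eigenvalue of
modulus $\geq1$, the wave is stable, and solutions starting near
$\Gamma$ converge exponentially to a translate $\Phi(t+\tau)$.
\end{lemma}

\noindent{\sc proof:} (i) By the unstable manifold theorem for maps
\cite[\S5]{hps}, there is a $C^1$ manifold through $\Phi(0)$, tangent
to the spectral subspace of $M$ for $|z|>1$, each point of which has a
backward $\Pi$-orbit tending to $\Phi(0)$. This subspace is nontrivial
and does not contain $\dot\Phi(0)$. So the manifold contains a point
off $\Gamma$, and this point is reached from data arbitrarily close to
$\Gamma$.

(ii) Rotations of the annulus act transitively on $\Gamma$, so it is
enough to work near $\Phi(0)$. There we write $U=\Phi(\tau)+R$, with
$R$ in the spectral subspace for $|z|<1$. As $(\tau,R)\to0$, the map
$\Pi$ has the form
$$(\tau,R)\mapsto\big(\tau+o(\|R\|),\ MR+o(\|R\|)\big).$$
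In an equivalent norm $M$ is a contraction on this subspace. Hence $R$
decreases geometrically under iteration, and $\tau$ converges
geometrically, with total displacement $O(\|R\|)$. $\square$

\section{Instability of rotating fluxon waves}\label{instability}

This section is devoted to Theorem \ref{main}. We write the hypotheses
as
$$\gamma^2=1+\alpha^2k^2+\eta\alpha^4,\qquad\beta=\zeta\alpha^7,\qquad
(2n+1)k=\gamma/\alpha+\xi\alpha^3,$$
with $\frac18\leq\eta\leq\frac14$, $0<\zeta\leq\frac14$ and
$|\xi|\leq\frac14$. Throughout, $\alpha$ is small enough, in particular
so that $\gamma\leq2$, and implied constants depend only on $k_0$.

\begin{lemma}\label{fast}
Every rotating fluxon wave satisfies $\frac14\leq a\leq2$.
\end{lemma}

\noindent{\sc proof:} We know that $a<\gamma\leq2$. In the notation of
Lemma \ref{ident}, $0<a^2-s^2=\alpha^2(m-\eta\alpha^2)$. Therefore
\begin{equation}\label{ml}
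m>\alpha^2/8,\qquad a-s\leq\alpha^2m/a.
\end{equation}
Let $p_*=\max p$. Parseval's identity applied to (\ref{peq}) gives
$m\|p'\|\leq\|F\|\leq3$. Since $\omega\leq\sqrt m+k$, we obtain
$$b\|p'\|^2\leq9\beta k^2(m^{-3/2}+km^{-2})=O(\alpha^3).$$
As $\|p\|^2\leq p_*\av p=p_*$, identity (\ref{en}) now implies
\begin{equation}\label{ap}
ap_*\geq\tfrac12.
\end{equation}
It thus suffices to prove that $p_*<2$.

Suppose that $p_*\geq2$. Apply Parseval's identity to
$F-sp=mp'-bp''+(a-s)p$, and then use (\ref{def}) and (\ref{ml}):
$$m^2\|p'\|^2\leq\|F-sp\|^2\leq3p_*(a-s)\leq3p_*\alpha^2m/a.$$
On the other hand, $\min p\leq\av p=1$, so
$$\tfrac12p_*^{3/2}\leq p_*^{3/2}-1\leq\tfrac12\int_0^{2\pi}|(p^{3/2})'|\,dz
=\tfrac{3\pi}2\av{\sqrt p\,|p'|}\leq\tfrac{3\pi}2\|p'\|.$$
These two estimates and (\ref{ap}) give
$$m\leq\frac{27\pi^2\alpha^2}{ap_*^2}\leq108\pi^2\alpha^2a.$$
First, since $a\leq2$, this shows that $\omega=O(1)$. Hence
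$a=O(\alpha)$, and the same inequality gives $m=O(\alpha^3)$. This
contradicts (\ref{ml}). $\square$

\vspace{0.3cm}
By Lemma \ref{fast}, $\omega$ is comparable to $\alpha^{-1}$ and
$\epsilon:=1/m$ is comparable to $\alpha^2$. Also $b=O(\epsilon^3)$.

\begin{lemma}\label{uni}
There is exactly one rotating fluxon wave.
\end{lemma}

\noindent{\sc proof:} Existence is given by Theorem \ref{kat}. For
$\frac14\leq\alpha\omega\leq2$ and $l\neq0$ we have $|t_l|\geq ml^2$
and $|\partial_\omega t_l|\leq(2\omega/m)|t_l|$. Hence
$t_l^{-1}=O(\alpha^2)$ and $\partial_\omega(t_l^{-1})=O(\alpha^3)$,
uniformly in $l$. For two waves $(\omega_1,u_1)$ and $(\omega_2,u_2)$,
equations (\ref{four}) and (\ref{int}) give
$$\|u_1-u_2\|\leq C\alpha^2\|u_1-u_2\|+C\alpha^3|\omega_1-\omega_2|,
\qquad\alpha|\omega_1-\omega_2|\leq\|u_1-u_2\|.$$
For small $\alpha$ this forces $u_1=u_2$ and $\omega_1=\omega_2$.
$\square$

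\begin{lemma}\label{exp}
For this wave, $V=\cos\theta$ satisfies, uniformly in $z$,
\begin{equation}\label{V}
V=-\frac\epsilon2+\Big(1-\frac{3\epsilon^2}{16}\Big)\cos z+\frac\epsilon2\cos2z
+\epsilon^2\Big(\frac3{16}\cos3z-\frac a2\sin2z\Big)+O(\epsilon^3).
\end{equation}
Furthermore, with $\kappa=(n+\frac12)k/\omega$,
\begin{equation}\label{al}
\alpha=\sqrt\epsilon\,\big(1+\tfrac12(\eta-1)\epsilon^2+O(\epsilon^3)\big),
\qquad 2\kappa=1+(\tfrac12+\xi)\epsilon^2+O(\epsilon^3).
\end{equation}
\end{lemma}

\noindent{\sc proof:} The map $f\mapsto u$ in (\ref{four}) has norm
$O(\epsilon)$ from $L^2$ to $H^2$. For $|l|=1,2$ we have
$-t_l^{-1}=\epsilon l^{-2}(1+i\epsilon a/l+O(\epsilon^2))$. Substituting
repeatedly, we obtain $u=O(\epsilon)$, then
$u=\epsilon\sin z+O(\epsilon^2)$, then
$f=\sin z+\frac\epsilon2\sin2z+O(\epsilon^2)$, and finally
$$u=\epsilon\sin z+\epsilon^2\big(a\cos z+\tfrac18\sin2z\big)+O(\epsilon^3)
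\quad\mbox{in }H^2.$$
Inserting this in $V=\cos z-u\sin z-\frac12u^2\cos z+O(\epsilon^3)$
gives (\ref{V}). Inserting it in (\ref{en}) gives
\begin{equation}\label{ga}
\gamma=a\big(1+\tfrac12\epsilon^2+O(\epsilon^3)\big).
\end{equation}
We square (\ref{ga}) and use $a^2=\alpha^2m+\alpha^2k^2$, obtaining
$$\alpha^2m(1+\epsilon^2)=1+\eta\alpha^4+O(\epsilon^3).$$
Thus $\alpha^2=\epsilon(1+O(\epsilon^2))$, and substituting this on the
right yields the first formula of (\ref{al}). In particular
$a=1+O(\epsilon)$. The second formula follows from (\ref{ga}), because
$2\kappa=(\gamma+\xi\alpha^4)/a$. $\square$

\begin{lemma}\label{eig}
Equation (\ref{lin}) has a solution $w=e^{\lambda t}v(kx+\omega t)$,
with $v$ nonzero and $2\pi$-periodic, such that
\begin{equation}\label{rate}
\re\lambda=\frac{\alpha^5}4\Big[\frac34-\eta-\Big(\xi-\frac14\Big)^2-\frac\zeta2\Big]
+O(\alpha^6).
\end{equation}
\end{lemma}

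\noindent{\sc proof:} Let $\sigma$ range over the complex disc
$|\sigma-1|\leq\epsilon$, and set
$$\nu=\frac{\sigma\omega\sqrt\epsilon}2=\frac12+O(\epsilon),\qquad
\lambda=-\frac\alpha2+\frac\nu\omega+i\big(k\kappa-(n+\tfrac12)\omega\big).$$
All estimates below are uniform on this disc.

We label the Fourier modes $e^{ilz}$ of $v$ by
$j=l-n-\frac12\in\mathbb Z+\frac12$. On the $j$-th mode of $w$, the
operator $\partial_x$ acts as $i(\kappa\omega+jk)$, and $\partial_t$
acts as
$$s_j=-\frac\alpha2+\frac\nu\omega+i(j\omega+k\kappa).$$
So (\ref{lin}) becomes $(D+B)v=0$, where $B$ is multiplication by
$V-\av V$, and $D$ is diagonal with entries
$$\delta_j=s_j^2+\alpha s_j+(\kappa\omega+jk)^2(1+\beta s_j)+\av V.$$
Since $(\kappa\omega+jk)^2-(j\omega+k\kappa)^2=m(\kappa^2-j^2)$, we have
$$\delta_j=m(\tfrac14-j^2)+2i\nu j+g+\beta(\kappa\omega+jk)^2s_j,$$
where $g$ does not depend on $j$. By Lemma \ref{exp},
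\begin{align*}
g&=m\Big(\kappa^2-\frac14\Big)+\frac{2i\nu\kappa k}\omega
+\frac{\nu^2}{\omega^2}-\frac{\alpha^2}4+\av V\\
&=\frac{i\nu k}\omega+\Big(\frac\xi2-\frac14\Big)\epsilon+O(\epsilon^2).
\end{align*}
In particular $g=O(\epsilon^{1/2})$. As
$\beta\omega^3=\zeta\epsilon^2+O(\epsilon^3)$, we find
\begin{equation}\label{dj}
\delta_{\pm1/2}=g\pm i\Big(\nu+\frac{\zeta\epsilon^2}8\Big)+O(\epsilon^{5/2}),
\qquad
\frac1{\delta_{\pm3/2}}=-\frac\epsilon2\mp\frac{3i\nu\epsilon^2}4+O(\epsilon^{5/2}).
\end{equation}
Also $\re s_j=O(\alpha)$ and $(\kappa\omega+jk)^2=O(mj^2)$, so that
$\re\delta_j\leq-mj^2/2$ for all $|j|\geq\frac32$.

Let $P$ be the orthogonal projection on the modes $j=\pm\frac12$, and
$Q=I-P$. Then $G=(QDQ)^{-1}Q$ has norm $O(\epsilon)$, so $Q(D+B)Q$ is
invertible on the range of $Q$ by a Neumann series. We can therefore
eliminate $Qv$. A nonzero solution $v$, necessarily smooth, exists if
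the $2\times2$ Schur complement
$$S=P(D+B)P-PBGBP+PBGBGBP+O(\epsilon^3)$$
is singular. The matrix $S$ is analytic in $\sigma$.

By (\ref{V}), $B=\cos z+\frac\epsilon2\cos2z+O(\epsilon^2)$ in operator
norm. In the third term of $S$ we may replace each $B$ by $\cos z$, at
the cost $O(\epsilon^3)$. The term then vanishes, because three steps
of size one cannot lead from $|j|=\frac12$ back to $|j|=\frac12$ with
both intermediate indices in $|j|\geq\frac32$. In the second term only
the intermediate indices $\pm\frac32$ contribute, up to
$O(\epsilon^3)$. Hence
\begin{align*}
S_{\pm\pm}&=\delta_{\pm1/2}-\frac1{4\delta_{\pm3/2}}+O(\epsilon^3)
=X\pm iY+O(\epsilon^{5/2}),\\
S_{\pm\mp}&=\frac12-\frac{3\epsilon^2}{32}
-\frac\epsilon8\Big(\frac1{\delta_{3/2}}+\frac1{\delta_{-3/2}}\Big)+O(\epsilon^3)
=\frac12+\frac{\epsilon^2}{32}+O(\epsilon^3),
\end{align*}
where, by (\ref{dj}),
$$X=g+\frac\epsilon8=\frac{i\nu k}\omega+\frac\epsilon2\Big(\xi-\frac14\Big)+O(\epsilon^2),
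\qquad Y=\nu+\Big(\frac3{32}+\frac\zeta8\Big)\epsilon^2.$$
Thus $\det S=X^2+Y^2-\frac14-\frac1{32}\epsilon^2+O(\epsilon^{5/2})$.
Since $4\nu^2(1-k^2/\omega^2)=\sigma^2$, this reads
$$4\det S=\sigma^2-1+2i\Big(\xi-\frac14\Big)\frac{\epsilon k}\omega
+K\epsilon^2+O(\epsilon^{5/2}),\qquad
K=\frac14+\Big(\xi-\frac14\Big)^2+\frac\zeta2.$$
On the boundary of the disc $|\sigma^2-1|\geq\epsilon$, while the other
terms are $O(\epsilon^{3/2})$. By Rouch\'e's theorem $\det S$ has a
zero in the disc. At this zero $\sigma-1=O(\epsilon^{3/2})$, and taking
real parts gives $\re\sigma=1-\frac12K\epsilon^2+O(\epsilon^{5/2})$.
Finally, by (\ref{al}),
$$\re\lambda=\tfrac12(\sqrt\epsilon\,\re\sigma-\alpha)
=\tfrac14\epsilon^{5/2}(1-\eta-K)+O(\epsilon^3),$$
which is (\ref{rate}). $\square$

\vspace{0.3cm}
\noindent{\sc proof of Theorem \ref{main}:} The wave is unique by Lemma
\ref{uni}. The bracket in (\ref{rate}) is at least
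$\frac34-\frac14-\frac14-\frac18=\frac18$, so $\re\lambda>0$ for small
$\alpha$. The solution of Lemma \ref{eig} is $L$-periodic in $x$ and
satisfies $w(x,t+T)=e^{\lambda T}w(x,t)$. Hence $e^{\lambda T}$ is an
eigenvalue of $M$, and Lemma \ref{prin}(i) applies. $\square$

\section{Uniqueness and global stability for strong damping}\label{global}

We turn to Theorem \ref{glob}, which we prove by constructing an order
on $\X$ that is preserved by (\ref{jo}). Condition (\ref{over}) says
exactly that $r^2-\alpha r+1$ has real roots $0<r_1<r_2$ with
$\beta r_1<1$. Put
$$d=r_2-r_1>0,\qquad\rho=1-\beta r_1>0.$$
For $W=(w_0,w_1)\in\X$, let $v_W(x,t)$ be the first component of
$e^{r_1t}e^{tA}W$. It solves
\begin{equation}\label{veq}
v_{tt}+dv_t=\rho v_{xx}+\beta v_{xxt}.
\end{equation}
We solve for the spatial mean explicitly and apply (\ref{lyap}) to the
remainder. This gives positive constants $C,c_0$ such that
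\begin{equation}\label{vl}
\sup_x|v_W(x,t)-\ell(W)|\leq Ce^{-c_0t}\|W\|_\X,\qquad
\ell(W)=\frac1{dL}\int_0^L(w_1+r_2w_0)\,dx.
\end{equation}
Define
$$\C=\{W\in\X\;|\;v_W(x,t)\geq0\mbox{ for all }x\mbox{ and all }t\geq0\}.$$
This is a closed convex cone, invariant under $e^{tA}$. On $\C$ we have
$w_0\geq0$ and $\ell\geq0$. By (\ref{vl}), $W\in\inte\C$ whenever
$\inf v_W>0$. In particular $E\in\inte\C$, since
$v_E=(r_2-r_1e^{-dt})/d\geq1$. It follows that $w_0>0$ for every
$W\in\inte\C$.

\begin{lemma}\label{pos}
If $f\in L^2$ and $f\geq0$, then $(0,f)\in\C$.
\end{lemma}

\noindent{\sc proof:} By density we may take $f$ smooth. The function
$v=v_{(0,f)}$ is bounded. By (\ref{veq}), its Laplace transform in $t$
solves $s(s+d)\tilde v-(\rho+\beta s)\tilde v_{xx}=f$ for $s>0$. Hence
$$\tilde v(x,s)=\int_\Real
\frac{e^{-|y|q(s)}f(x-y)}{2\sqrt{s(s+d)(\rho+\beta s)}}\,dy,\qquad
q(s)=\sqrt{\frac s{\rho+\beta s}}\,\sqrt{s+d}.$$
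We use two facts from \cite[Chapters 1, 3 and 6]{ssv}. First, the
completely monotone functions are the Laplace transforms of positive
measures on $[0,\infty)$, and they are closed under products and
positive mixtures. Second, suppose that $q\geq0$ on $(0,\infty)$, that
$q(0+)$ is finite, and that $q$ continues analytically to a self-map of
the upper half-plane. Then $q$ is a Bernstein function, and $e^{-yq}$
is completely monotone for all $y\geq0$.

Our $q$ has these properties, since $s/(\rho+\beta s)$ and $s+d$ both
preserve the upper half-plane. The functions $s^{-1/2}$, $(s+d)^{-1/2}$
and $(\rho+\beta s)^{-1/2}$ are also completely monotone. Therefore so
is $\tilde v(x,\cdot)$, and uniqueness of Laplace transforms gives
$v\geq0$. $\square$

\begin{lemma}\label{comp}
Let $W(t)=(w,w_t)$ be one of the following:

\noindent (a) the difference $U_2-U_1$ of two solutions of (\ref{jo})
with biases $\gamma_2\geq\gamma_1$;

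\noindent (b) a solution of (\ref{lin}).

\noindent If $W(0)\in\C$, then $W(t)\in\C$ for $t\geq0$. If in addition
$W(0)\neq0$ or $\gamma_2>\gamma_1$, then $W(t)\in\inte\C$ for all large
$t$.
\end{lemma}

\noindent{\sc proof:} In both cases
\begin{equation}\label{duh}
W(t)=e^{tA}W(0)+\int_0^te^{(t-s)A}\big(0,\ cw+h\big)(s)\,ds,
\end{equation}
with $c$ continuous, $0\leq c\leq2$, and $h\geq0$ constant. In case
(a), $c=\int_0^1(1-\cos(\phi_1+yw))\,dy$ and $h=\gamma_2-\gamma_1$. In
case (b), $c=1-\cos\theta$ and $h=0$. By Lemma \ref{pos}, all Picard
iterates of (\ref{duh}) lie in $\C$. Hence $W(t)\in\C$, and
\begin{equation}\label{low}
W(t)-e^{(t-t_0)A}W(t_0)\in\C\qquad(0\leq t_0\leq t).
\end{equation}

If $W(0)\neq0$, then $v_{W(0)}\not\equiv0$, so (\ref{low}) shows that
$w>0$ on a nonempty open set. In case (a), $c>0$ on this set. In case
(b), $c$ vanishes on no open set, because (\ref{nu}) does not allow
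$\theta\in2\pi\mathbb Z$ on an interval. So under the additional
hypothesis $cw+h\not\equiv0$. We apply $\ell$ to (\ref{duh}), using
$\ell\circ e^{tA}=e^{-r_1t}\ell$, and find that $\ell(W(t_0))>0$ for
some $t_0$. By (\ref{vl}), $e^{(t-t_0)A}W(t_0)\in\inte\C$ for large
$t$, and (\ref{low}) completes the proof. $\square$

\vspace{0.3cm}
Now fix any wave provided by Theorem \ref{kat}.

\begin{lemma}\label{mono}
We have $\dot\Phi(t)\in\inte\C$ for all $t$. In particular $\theta'>0$.
\end{lemma}

\noindent{\sc proof:} The function $\Phi(\tau)-\omega\tau E$ is
bounded, so $\Phi(\tau)-\Phi(0)\in\C$ for large $\tau$. Let
$\tau_0\geq0$ be the least number such that this holds for all
$\tau\geq\tau_0$. Suppose $\tau_0>0$. Then $\Phi(t+\tau_0)-\Phi(t)$ is
nonzero and $T$-periodic. By Lemma \ref{comp} it lies in $\inte\C$ for
large $t$, hence for $t=0$. This contradicts the minimality of
$\tau_0$. So $\tau_0=0$ and $\dot\Phi(0)\in\C\setminus\{0\}$. Applying
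Lemma \ref{comp} to the periodic solution $\dot\Phi$ of (\ref{lin})
gives the claim. $\square$

\begin{lemma}\label{conv}
For every $U\in\X$, the sequence $\Pi^jU$ converges to a point of
$\Gamma$, and $M^jU$ converges to a multiple of $\dot\Phi(0)$.
\end{lemma}

\noindent{\sc proof:} Define
$$\tau_+(U)=\min\{\tau\;|\;\Phi(\tau)-U\in\C\},\qquad
\tau_-(U)=\max\{\tau\;|\;U-\Phi(\tau)\in\C\}.$$
Both are finite, since $E\in\inte\C$. By Lemma \ref{mono},
$\Phi(\tau)-U$ lies in $\inte\C$ for $\tau>\tau_+(U)$, and it lies
outside $\C$ for $\tau<\tau_+(U)$. These are open conditions, so
$\tau_+$ is continuous. By Lemma \ref{comp},
$\tau_+(\Pi U)\leq\tau_+(U)$.

The same lemma shows that the solution $\phi$ with initial state $U$
stays between the translates of the wave by $\tau_-(U)$ and
$\tau_+(U)$. So $w=\phi-\theta(kx+\omega t)$ is uniformly bounded. The
forcing in (\ref{duh}), namely $w-\sin(\theta+w)+\sin\theta$, is thus
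bounded in $L^2$. As $e^{tA}$ decays exponentially, $W(t)$ is bounded
in $\X$. The forcing is then bounded in $H^1$, hence precompact in
$L^2$. Using (\ref{duh}) again, we see that $\{W(t)\}_{t\geq0}$ is
precompact, and so is $\{\Pi^jU\}$.

Let $\tau_*=\lim\tau_+(\Pi^jU)$, and let $U_*$ be a limit point of
$\Pi^jU$. By continuity, $\tau_+(\Pi^iU_*)=\tau_*$ for all $i\geq0$. If
$U_*\neq\Phi(\tau_*)$, Lemma \ref{comp} gives
$\Phi(\tau_*)-\Pi^iU_*\in\inte\C$ for large $i$. Then
$\tau_+(\Pi^iU_*)<\tau_*$, a contradiction. Hence
$\Pi^jU\to\Phi(\tau_*)$.

The proof for $M$ is the same, with the line $\tau\dot\Phi(0)$ of fixed
points in place of the curve $\Phi(\tau)$ and with case (b) of Lemma
\ref{comp}. $\square$

\vspace{0.3cm}
\noindent{\sc proof of Theorem \ref{glob}:} By Lemma \ref{conv}, $1$ is
an algebraically simple eigenvalue of $M$, and there is no other
eigenvalue of modulus $\geq1$. Lemma \ref{prin}(ii) gives stability.
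Together with Lemma \ref{conv}, it shows that every solution converges
exponentially to a translate of $\Phi$. In particular any other wave
does so. It then has the same frequency and, by periodicity, coincides
with that translate.

It remains to describe $\chi$. Let $\gamma_1<\gamma_2$, with waves
$\Phi_1,\Phi_2$ of frequencies $\omega_1,\omega_2$. Take the least
$\tau$ for which $\Phi_2(\tau)-\Phi_1(0)\in\C$. By Lemma \ref{comp},
$\Phi_2(t+\tau)-\Phi_1(t)\in\inte\C$ for large $t$, so
$\omega_2\geq\omega_1$. If equality held, this difference would be
periodic, and hence interior at $t=0$, contrary to the choice of
$\tau$. So $\omega$ is a strictly increasing function of $\gamma$. By
Theorem \ref{kat} its range is $(0,\infty)$, so it is a homeomorphism.
$\square$

\section{Multiplicity of rotating fluxon waves}\label{multiplicity}

In this last section we deduce Theorem \ref{multi} from Theorem
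\ref{kat} and a two-sided bound on $\chi$. Let $\mu=\alpha+\beta k^2$,
so that $a+b=\mu\omega$.

\begin{lemma}\label{two}
Every $(\omega,\gamma)\in\chi$ satisfies
$$\frac{\mu\omega}{2(1+|\omega^2-k^2|+\mu\omega)^2}\leq\gamma-\alpha\omega
\leq\min\Big\{\frac1{\mu\omega},\ \frac{\mu\omega}{(\omega^2-k^2)^2}\Big\}.$$
\end{lemma}

\noindent{\sc proof:} By (\ref{en}) and (\ref{four}),
$$\gamma-a=\sum_{l\neq0}\frac{a+bl^2}{m^2l^2+(a+bl^2)^2}\,|\hat f_l|^2.$$
Each fraction is at most $\min\{1/(a+b),(a+b)/m^2\}$, and $\|f\|\leq1$.
This gives the upper bound. For the lower bound, note that
$|f-\sin z|\leq|u|$ and that all these functions are real. Hence
$$\frac12-\frac{\|u\|}{\sqrt2}\leq|\hat f_1|=|t_1||\hat u_1|\leq
(|m|+a+b)\frac{\|u\|}{\sqrt2}.$$
Combine this with $\gamma-a\geq(a+b)\|u\|^2$, which follows from
(\ref{en}). $\square$

\vspace{0.3cm}
\noindent{\sc proof of Theorem \ref{multi}:} Fix $\gamma$ in the stated
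range. Call a frequency $\omega$ {\it low} if all points
$(\omega,\gamma')\in\chi$ have $\gamma'<\gamma$, and {\it high} if they
all have $\gamma'>\gamma$. Lemma \ref{two} supplies four frequencies
$\omega_1<\omega_2<\omega_3<\omega_4$ of alternating type:

\noindent (i) Any sufficiently small $\omega_1$ is low.

\noindent (ii) The frequency $\omega_2=\min\{k,1/\mu\}$ is high. Indeed,
the lower bound of the lemma is at least $\mu k/8$ if $\mu k\leq1$, and
at least $1/(2(2+k^2)^2)$ otherwise. In both cases it is at least
$\gamma_0$.

\noindent (iii) The frequency $\omega_3=2/(\mu\gamma)>\omega_2$ is low,
since there $\gamma'\leq2\alpha/(\mu\gamma)+\gamma/2$, and
$\alpha/\mu<\alpha/(\beta k^2)\leq\gamma^2/4$.

\noindent (iv) Any $\omega_4>\max\{\omega_3,\gamma/\alpha\}$ is high.

Let $\omega'$ be low and $\omega''$ high, and let $J$ be the closed
interval between them. The broken line
$$\big(\{\omega'\}\times[\gamma,\infty)\big)\cup\big(J\times\{\gamma\}\big)
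\cup\big(\{\omega''\}\times(0,\gamma]\big)$$
separates the points of $(0,\infty)^2$ with small frequency from those
with large frequency. So the connected set $\chi_0$ of Theorem
\ref{kat} meets it. It cannot meet the vertical pieces, and therefore
contains a point $(\omega,\gamma)$ with $\omega$ interior to $J$. This
yields a wave with frequency in each of the intervals
$(\omega_1,\omega_2)$, $(\omega_2,\omega_3)$ and $(\omega_3,\omega_4)$.
$\square$

\end{document}
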